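\documentclass[12pt]{elsarticle}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}

\begin{frontmatter}
\title{An explicit counterexample to the normal graph conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is normal if its vertices can be covered by cliques, and also by independent sets, so
that each of the cliques meets each of the independent sets. Harutyunyan, Pastor and
Thomass\'e refuted the normal graph conjecture of De Simone and K\"orner by showing, with
random graphs, that some graph of girth at least $8$ is not normal. We give a short elementary
proof with an explicit graph. We also give a short proof that non-normal graphs can have
arbitrarily large girth.
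\end{abstract}

\begin{keyword}
normal graphs \sep perfect graphs \sep girth \sep chromatic number
\end{keyword}
\end{frontmatter}

\section{Introduction}

Normal graphs generalize perfect graphs. They were introduced by K\"orner~\cite{Korner} in
connection with information theory.

\begin{definition}
A \emph{normal covering} of a graph $G$ is a pair $(\mathbb{C},\mathbb{S})$, where
$\mathbb{C}$ is a family of cliques with union $V(G)$, $\mathbb{S}$ is a family of independent
sets with union $V(G)$, and each member of $\mathbb{C}$ meets each member of $\mathbb{S}$.
A graph is \emph{normal} if it has a normal covering.
\end{definition}

Every perfect graph is normal, and so is every odd cycle of length at least $9$, whereas
$C_5$, $C_7$ and $\overline{C_7}$ are not (see~\cite{Korner,DSK}). De Simone and
K\"orner~\cite{DSK} proposed that excluding these three graphs is enough.

\begin{conjecture}[The Normal Graph Conjecture]\label{conj}
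Every graph that is not normal contains an induced $C_5$, $C_7$ or $\overline{C_7}$.
\end{conjecture}

The conjecture holds for circulants~\cite{Wagler} and for line graphs of cubic
graphs~\cite{Patakfalvi}, and random regular graphs of fixed degree are normal with high
probability~\cite{RHM}. Nevertheless, Harutyunyan, Pastor and Thomass\'e disproved it with
the following theorem. (Note that $\overline{C_7}$ contains a triangle.)

\begin{theorem}[\cite{HPT}]\label{thm:main}
Some graph of girth at least $8$ is not normal.
\end{theorem}

Their proof, the only earlier one that we know, starts from the random graph $G_{n,p}$ with
$p=n^{-9/10}$. It reduces a normal covering to a system of stars and then grows an
impossibly large independent set through ten layers of stars. This takes concentration
estimates strong enough for a union bound over all choices of the layers.

We prove Theorem~\ref{thm:main} with an explicit graph and no estimates. The idea is to use
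vertices of degree two. Such a vertex forces an inclusion between the families of independent
sets containing its two neighbors, and a graph that is not $3$-colorable forces three of
these inclusions to line up. The same idea proves the following extension, which is stated
in~\cite{HPT} with the remark that the probabilistic proof adapts to it.

\begin{theorem}\label{thm:girth}
For every $g$, some graph of girth at least $g$ is not normal.
\end{theorem}

The next subsection recalls two classical facts on coloring, with their proofs.
Section~\ref{sec:property} contains the one property of normal coverings that we need, and
Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:girth} is needed only
for Theorem~\ref{thm:girth}. All graphs are finite and simple, and the length of a path is
its number of edges.

\subsection{Coloring tools}

The first fact is due to Tutte, writing as Blanche Descartes.

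\begin{lemma}[\cite{Descartes}]\label{lem:descartes}
There is a graph of girth at least $6$ that is not $3$-colorable.
\end{lemma}

\begin{proof}
Take an independent set $X$ of $19$ vertices. For each $7$-element subset of $X$, add a new
$7$-cycle and join it to that subset by a perfect matching. In a proper $3$-coloring, some
seven vertices of $X$ would share a color, leaving only two colors for their $7$-cycle. This
is impossible.

A vertex of $X$ has at most one neighbor on each added $7$-cycle, so every other cycle
contains at least two vertices of $X$. Distinct vertices of $X$ are at distance at least $3$,
so such a cycle has length at least $6$.
\end{proof}

The second is a case of the Gallai--Roy theorem.

\begin{lemma}[\cite{Gallai,Roy}]\label{lem:path}
If $H$ is not $3$-colorable, then for every linear order $<$ on $V(H)$ there is a path
$x_0x_1x_2x_3$ in $H$ with $x_0<x_1<x_2<x_3$.
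\end{lemma}

\begin{proof}
Color each vertex by the length of a longest increasing path ending there. The later end of
an edge gets the larger color, so the coloring is proper. Hence it uses a color other than
$0$, $1$ and $2$.
\end{proof}

\section{A property of normal coverings}\label{sec:property}

Given a normal covering $(\mathbb{C},\mathbb{S})$ and a vertex $x$, write
\[
\mathbb{S}(x)=\{S\in\mathbb{S} : x\in S\}.
\]
This family is nonempty, and $\mathbb{S}(x)\cap\mathbb{S}(y)=\emptyset$ whenever $xy$ is an
edge.

An independent set of $\mathbb{S}$ that misses one end of an edge in $\mathbb{C}$ must contain
the other end. This forcing step already underlies the characterization of triangle-free
normal graphs in~\cite{DSK} and the out-section lemma of~\cite{HPT}. At a vertex of degree
two it gives a conclusion that does not mention $\mathbb{C}$.

\begin{lemma}\label{lem:nested}
Let $(\mathbb{C},\mathbb{S})$ be a normal covering of a triangle-free graph, and let $u$ be a
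vertex with exactly two neighbors, $x$ and $y$. Then $\mathbb{S}(x)\subseteq\mathbb{S}(y)$ or
$\mathbb{S}(y)\subseteq\mathbb{S}(x)$.
\end{lemma}

\begin{proof}
Choose $C\in\mathbb{C}$ containing $u$. It does not contain both $x$ and $y$, so by symmetry
we may assume that $C\subseteq\{u,y\}$. Every $S\in\mathbb{S}(x)$ misses $u$ and meets $C$,
and hence contains $y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $H$ be any graph of girth at least $6$ that is not $3$-colorable, such as the graph of
Lemma~\ref{lem:descartes}. To construct $G$, start with the set $V(H)$ and no edges, and join
\begin{itemize}
\item[(a)] each pair of vertices adjacent in $H$ by a path of length $2$;
\item[(b)] each pair of vertices at distance exactly $3$ in $H$ by a path of length $3$.
\end{itemize}
Each path has its own new internal vertices, which therefore have degree two in $G$.

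\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that $G$ has girth at least $8$. No pair is joined twice, so a cycle of $G$
consists of at least three of the added paths. If its length is at most $7$, then it consists
of exactly three, and at least two of them come from edges of $H$, say $xy$ and $yz$. The
third joins $x$ to $z$. But $H$ is triangle-free, so $x$ and $z$ are at distance exactly $2$
in $H$, and no path was added for this pair.

Now suppose that $G$ has a normal covering $(\mathbb{C},\mathbb{S})$. Order the vertices $x$
of $H$ by increasing $|\mathbb{S}(x)|$, breaking ties arbitrarily. By Lemma~\ref{lem:path},
$H$ has an increasing path $x_0x_1x_2x_3$. Applying Lemma~\ref{lem:nested} to the three
corresponding paths of type~(a), and comparing sizes, we get
\[
\mathbb{S}(x_0)\subseteq\mathbb{S}(x_1)\subseteq\mathbb{S}(x_2)\subseteq\mathbb{S}(x_3).
\]
Since $H$ has girth at least $6$, the vertices $x_0$ and $x_3$ are at distance exactly $3$ in
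$H$. So $G$ contains a path $x_0uvx_3$ of type~(b). By Lemma~\ref{lem:nested} applied to $u$,
one of the nonempty families $\mathbb{S}(x_0)$ and $\mathbb{S}(v)$ contains the other. Hence
some $S\in\mathbb{S}$ contains both $x_0$ and $v$. By the displayed inclusions, $S$ also
contains $x_3$. This is a contradiction, because $S$ is independent and $vx_3$ is an edge.
\end{proof}

\section{Proof of Theorem~\ref{thm:girth}}\label{sec:girth}

We may assume that $g\ge4$. Let $(x_1,\dots,x_g)$ be a sequence of distinct vertices of a
graph. To \emph{attach} this sequence is to add the edge $x_1x_g$ and, for each $i<g$, a new
vertex adjacent to $x_i$ and $x_{i+1}$. The added edges form a cycle of length $2g-1$.

The next lemma is a variant of a theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NR} on graphs of
large girth that contain a monotone cycle under every vertex order. The idea of playing the
number of cycles against the $n!$ orders is theirs. We give a greedy version of their
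argument.

\begin{lemma}\label{lem:orders}
For a sufficiently large set $X$, one can start with the edgeless graph on $X$ and attach
sequences of vertices of $X$ so that the resulting graph has girth at least $g$, and every
linear order on $X$ makes one of the attached sequences increasing.
\end{lemma}

\begin{proof}
Put $n=|X|$, $m=\lceil g!\,n\ln n\rceil$ and $D=4gm/n$. Since $D=O(\log n)$, we may assume that
$g(D+3)^g<n/2$. We attach $m$ sequences one at a time, keeping the girth at least $g$ and the
maximum degree at most $D+2$. Call a linear order on $X$ \emph{bad} if it makes none of the
sequences attached so far increasing.

Before each step, the degrees of the vertices of $X$ sum to at most $2gm$, so at least $n/2$
of these vertices have degree at most $D$. A ball of radius $g$ has at most $(D+3)^g$
vertices. Hence we can greedily choose a set $Y\subseteq X$ of $g$ vertices, each of degree at
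most $D$, with pairwise distances greater than $g$. Each bad order induces one of the $g!$
orders of $Y$. List $Y$ in an order that is induced most often, and attach this sequence.

The degree bound is preserved. A new cycle either is the added cycle of length $2g-1$ or
contains a path of the previous graph between two distinct vertices of $Y$, so the girth
bound is preserved too. Finally, at least a fraction $1/g!$ of the bad orders cease to be bad.
After $m$ steps, the number of bad orders is at most
\[
n!\,(1-1/g!)^m\le n!\,e^{-m/g!}\le n!/n^n<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Suppose that the graph of Lemma~\ref{lem:orders} has a normal covering
$(\mathbb{C},\mathbb{S})$. Order the vertices $x\in X$ by increasing $|\mathbb{S}(x)|$,
breaking ties arbitrarily, and take an attached sequence $(x_1,\dots,x_g)$ that is increasing.
Lemma~\ref{lem:nested} gives
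$\emptyset\ne\mathbb{S}(x_1)\subseteq\dots\subseteq\mathbb{S}(x_g)$, which is impossible
because $x_1x_g$ is an edge.
\end{proof}

\section{Concluding remarks}

If the graph $H$ in Section~\ref{sec:main} has $h$ vertices, then $G$ has at most
$h+2\binom{h}{2}=h^2$ vertices. Exoo and Goedgebeur~\cite{EG} found by computer a
$4$-chromatic graph of girth $6$ on $66$ vertices. Using it in place of the graph of
Lemma~\ref{lem:descartes} gives a counterexample to Conjecture~\ref{conj} with at most $4356$
vertices. We do not know the order of a smallest counterexample.

\end{document}
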